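\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\wloc}{w_{\rm loc}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Low Distortions Need Small Width:\\ Optimal Universal Embeddings of Arbitrary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits per vector are needed to recover all the distances in a set $\cl K\subset\bb R^N$ up to an additive error $\epsilon$, when the encoder is adapted to the complexity of $\cl K$ but not to the set itself?

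We answer this question for every set, with no restriction on the encoder or the decoder. If $\cl K$ has unit diameter and $N\gtrsim\epsilon^{-2}w(\cl K-\cl K)^2$, where $w$ is the Gaussian mean width, then the number of bits must be at least a constant times
\[
\textstyle\epsilon^{-2}\sum_{j\geq0:\ 2^{-j}\geq\epsilon}\ w\big((\cl K-\cl K)\cap2^{-j}\bb B^N\big)^2 .
\]
A dithered Gaussian projection followed by a periodic, Cantor-like scalar quantizer attains this bound within a factor $O((\log\log1/\epsilon)^2)$ for every set. It attains it within a constant for sparse vectors, low-rank matrices and compressible vectors.

The same method gives two results that are sharp up to absolute constants for every set. First, Gordon's theorem cannot be improved by any nonlinear map: the least dimension of a universal Euclidean embedding is of order $\min\{N,\epsilon^{-2}w(\cl K-\cl K)^2\}$. Second, the least number of bits that ensures a consistency width $\epsilon$ is of the order of the Kolmogorov entropy plus the normalized squared local width at scale $\epsilon$.
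\end{abstract}

\section{Introduction}

Dimensionality reduction is most useful when the map can be chosen before the data are seen. The basic guarantee of this kind is due to Gordon \cite{Gor88}. In its additive form \cite{Sch06,LMPV17}, it says that a normalized Gaussian matrix with
\begin{equation}\label{eq:gordon}
M\ \gtrsim\ \epsilon^{-2}\,w(\cl K-\cl K)^2
\end{equation}
rows preserves, with high probability, every distance in a bounded set $\cl K\subset\bb R^N$ up to an error $\epsilon$. Here $w(\cl A)=\bb E\sup_{\bs u\in\cl A}|\scp{\bs g}{\bs u}|$ is the Gaussian mean width.

Projections must be quantized before they are stored. Jacques \cite{Jac17} asked when the distances of a low-complexity set survive a mapping into a finite set. For a dithered uniform quantizer of fixed resolution, he showed that $O(\epsilon^{-5}w(\cl K)^2)$ projections suffice for any set, and that the power drops to $\epsilon^{-2}$, up to a logarithm, for structured sets such as sparse vectors. He also bounded the \emph{consistency width}, the largest distance between two points with the same image, and asked what the periodic quantizers of Boufounos \cite{Bou12,BRM17} could achieve on general sets.

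For one-bit maps, Plan and Vershynin \cite{PV14} had obtained the power $\epsilon^{-6}$. Later work improved these bounds \cite{OR15,JC17,DS20,DMS22}, and showed that Gaussian hyperplanes need $\epsilon^{-3}w(\cl K)^2$ bits on some sets \cite{DMS22,DS25}. One can also round the output of Gordon's map to precision $\epsilon$. This costs the right-hand side of \eqref{eq:gordon} times $\log(1/\epsilon)$ bits; see \cite{HS20} for a related scheme based on noise shaping.

Less is known about maps in general. The lower bounds that allow arbitrary encoders concern the worst set of a given cardinality \cite{JW13,MWY13,AK17,DS20,DMS22}. So do the sharp bounds on the dimension of nonlinear embeddings \cite{LN17,Jai26}. The lower bounds that involve the structure of the set restrict the map: it must be linear \cite{NN14}, have convex cells \cite{DS20}, or be a Gaussian tessellation \cite{DMS22,DS25}. To our knowledge, it has remained open whether the width of a given set is a real obstruction, or only a feature of the maps that have been analyzed.

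\medskip
\noindent\textbf{Contributions:} We show that it is a real obstruction. We call a random map \emph{universal} for $\cl K$ if it works on each contracted copy of $\cl K$, as every map with a guarantee in terms of width or entropy does. For every set $\cl K$:
\begin{itemize}
\item[\emph{(i)}] when the ambient dimension satisfies \eqref{eq:gordon}, any universal encoder must pay Gordon's bound once for each dyadic scale of $\cl K$, and a scalar quantizer achieves this cost within a factor $O((\log\log1/\epsilon)^2)$ (Prop.~\ref{prop:bits});
\item[\emph{(ii)}] no universal map into a Euclidean space, even a discontinuous one, improves on \eqref{eq:gordon} and on the identity map by more than a constant (Prop.~\ref{prop:dim});
\item[\emph{(iii)}] the periodic one-bit quantizer has optimal consistency width among all universal encoders, up to a constant factor in the number of bits (Prop.~\ref{prop:cons}).
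\end{itemize}
In particular, the factor $\log(1/\epsilon)$ paid by plain rounding is necessary for compressible vectors, although it is not for sparse ones.

\medskip
\noindent\textbf{Methodology:} The lower bounds have two steps. First, a short message cannot tell a pair of points from a slightly closer pair, so the decoder errs on each pair with a probability that is not too small. This uses the strong data processing inequality, in the spirit of the work of Hadar, Liu, Polyanskiy and Shayevitz on correlation estimation \cite{HLPS19}. We localize the argument so that different scales use different parts of the message.

Second, we show that one of these rare errors does occur in a random copy of $\cl K$. The errors are dependent, and they are described by arbitrary measurable sets. Neeman's extension \cite{Nee14} of the noise stability theorems of Borell \cite{Bor85} and of Isaksson and Mossel \cite{IM12} lets us replace these sets by parallel half-spaces. This is where the Gaussian width appears.

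For the upper bound we keep the architecture of \cite{Jac17}, with a dither and an $\ell_1$-type distance, and change the quantizer. Each jump becomes a short ramp, which is itself a finer staircase. The analysis uses generic chaining \cite{Tal14}.

\medskip
\noindent\textbf{Paper organization:} Sec.~\ref{sec:frame} defines universality and the mapping. Sec.~\ref{sec:main} states the results and Sec.~\ref{sec:disc} discusses them. The proofs are in Secs.~\ref{sec:lower}--\ref{sec:cons}, with three lemmas proved in the appendices.

\paragraph*{Conventions:} The norm $\|\cdot\|$ is Euclidean, $\bb B^N$ is the closed unit ball, and $\|\cl A\|=\sup_{\bs u\in\cl A}\|\bs u\|$. The vector $\bs g$ is standard Gaussian. The Kolmogorov entropy $\cl H(\cl K,r)$ is the logarithm of the least size of an $r$-net contained in $\cl K$. Logarithms and entropies are natural unless a base is shown. The constants $c,C$ and those in $\lesssim,\gtrsim,\simeq$ are absolute. Random maps are jointly measurable in their arguments and in a seed $\omega$, which the encoder and the decoder share. We use freely Gaussian concentration and the inequalities of Sudakov, Sudakov--Fernique, Chevet and Bernstein \cite{LT91,Ver18}.

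\section{Universal Embeddings and a Staircase Mapping}\label{sec:frame}

Throughout, $\cl K\subset\bb R^N$ is compact with $\|\cl K-\cl K\|=1$; other diameters follow by rescaling. We take $0<\epsilon\leq\epsilon_0$, for a small absolute constant $\epsilon_0$, and put
\[
\cl K_r=(\cl K-\cl K)\cap r\bb B^N,\qquad w_j=w(\cl K_{2^{-j}}),\qquad J=\lfloor\log_2(1/\epsilon)\rfloor .
\]
The sequence $(w_j)$ is non-increasing, and $w_0=w(\cl K-\cl K)\geq\sqrt{2/\pi}$.

An encoder that knows $\cl K$ exactly can send the index of a point in a net. We are interested in encoders that know, for instance, that the data are sparse, but not in which basis.

\begin{definition}
A \emph{copy} of $\cl K$ is a set $T(\cl K)$, where $T:\cl K\to\bb R^N$ is $1$-Lipschitz. It is \emph{affine} if $T$ is the restriction of a $1$-Lipschitz affine map. A random map satisfies a condition \emph{universally} if, for each copy $\cl K'$, with probability at least $0.99$ the condition holds for all $\bs x,\bs y\in\cl K'$. We define:
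\begin{itemize}
\item $B(\cl K,\epsilon)$, the least $b$ for which a random encoder $\bs A:\bb R^N\to\{0,1\}^b$ and a random decoder $D$ satisfy $\big|D(\bs A(\bs x),\bs A(\bs y))-\|\bs x-\bs y\|\big|\leq\epsilon$ universally;
\item $M(\cl K,\epsilon)$, the least $M$ for which a random map $\bs F:\bb R^N\to\bb R^M$ satisfies, universally, $\big|\|\bs F(\bs x)-\bs F(\bs y)\|-\|\bs x-\bs y\|\big|\leq\epsilon$;
\item $B_0(\cl K,\epsilon)$, the least $b$ for which a random encoder $\bs A:\bb R^N\to\{0,1\}^b$ satisfies, universally, $\bs A(\bs x)=\bs A(\bs y)\Rightarrow\|\bs x-\bs y\|\leq\epsilon$.
\end{itemize}
\end{definition}
Passing to a copy increases neither the entropy nor, by the Sudakov--Fernique inequality, the width $w(\cl K-\cl K)$. Any guarantee stated in these terms is therefore universal. Note also that two points at distance at most $1$ belong to an affine copy contained in the segment that joins them: project $\cl K$ on one of its diameters and map that diameter onto the segment.

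The next lemma, proved in App.~\ref{app:local}, relates $w(\cl K_r)$ to the smaller quantity
\[
\wloc(r)=\textstyle\sup_{\bs x\in\cl K}w\big((\cl K-\bs x)\cap r\bb B^N\big).
\]
\begin{lemma}\label{lem:local}
For $r>0$ and $j\geq0$:
\begin{itemize}
\item[(a)] $\cl H(\cl K,r/2)\leq\cl H(\cl K,r)+Cr^{-2}\wloc(r)^2$, and $\cl H(\cl K,2^{-j})\lesssim\sum_{0\leq i<j}4^i\wloc(2^{-i})^2$.
\item[(b)] $w(\cl K_r)\lesssim\wloc(2r)+r\,\cl H(\cl K,r)^{1/2}$.
\item[(c)] $\sum_{j=0}^Jw_j^2\lesssim\sum_{j=0}^J\wloc(2^{-j})^2$.
\item[(d)] If $T$ is $1$-Lipschitz and $\pi$ is a nearest-point map onto a minimal $r$-net of $\cl K$, then $\{T(\bs x)-T(\pi\bs x):\bs x\in\cl K\}$ has width at most $C(\wloc(r)+r\,\cl H(\cl K,r)^{1/2})$.
\end{itemize}
\end{lemma}

We now define the quantizer. Let $L$ be the largest integer with $2^L\leq J/2$. Put $\rho_0=1$ and $\rho_l=2^{-2^l}$ for $1\leq l\leq L$, so that $\rho_l\geq\sqrt\epsilon$. Fix numbers $1=\tau_0\geq\tau_1\geq\dots\geq\tau_L>0$.

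Let $U_0=\bb R$, viewed as the union of the intervals $[k,k+1)$, $k\in\bb Z$. To form $U_l$, cut each interval of $U_{l-1}$ into $\rho_{l-1}/\rho_l$ equal pieces and keep the leftmost fraction $\tau_l/\tau_{l-1}$ of each piece. Thus $U_l$ is $1$-periodic and has $1/\rho_l$ intervals of length $\tau_l\rho_l$ per period. Set
\[
\phi_l(t)=\textstyle\tau_l^{-1}\int_0^t\bb I[s\in U_l]\,{\rm d}s .
\]
Then $\phi_0(t)=t$ and $\phi_l(t+1)=\phi_l(t)+1$. The functions $\phi_l$ and $\phi_{l-1}$ agree outside $U_{l-1}$, and both increase by $\rho_l$ over each piece. Hence, for $l\geq1$,
\begin{equation}\label{eq:stair}
\|\phi_l-\phi_{l-1}\|_\infty\leq\rho_l,\qquad\phi_L(t)=\phi_l(t)\in\rho_l\bb Z\quad\text{for }t\notin U_l .
\end{equation}
The \emph{staircase mapping} is, componentwise,
\begin{equation}\label{eq:map}
\bs x\mapsto\cl Q(\bs\Phi\bs x+\bs\xi),\qquad\cl Q(t)=2^{-J}\lfloor2^J\phi_L(t)\rfloor\bmod2,
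\end{equation}
where $\bs\Phi\in\bb R^{M\times N}$ is standard Gaussian and $\bs\xi$ is independent and uniform on $[0,1]^M$.

By \eqref{eq:stair}, $\cl Q(t)$ has at most $2^{l+2}$ binary digits after the point, where $l$ is the largest index with $t\in U_l$. We follow each digit by a flag that says whether another one comes. This prefix code spends at most
\begin{equation}\label{eq:length}
\textstyle10\sum_{l=0}^L2^l\,\bb I[t\in U_l]
\end{equation}
bits on $\cl Q(t)$. The encoder $\bs A$ concatenates the $M$ codewords, and pads or truncates the result to $b$ bits.

The decoder uses the periodic distance $|t|_\circ=\dist(t,2\bb Z)$. Its mean does not depend on the shape of the staircase (App.~\ref{app:dither}).
\begin{lemma}\label{lem:dither}
Let $\phi$ be non-decreasing with $\phi(t+1)=\phi(t)+1$, and let $\xi$ be uniform on $[0,1]$. Then
\[
\bb E\,\big|\phi(\scp{\bs g}{\bs x}+\xi)-\phi(\scp{\bs g}{\bs y}+\xi)\big|_\circ=\mu(\|\bs x-\bs y\|),\qquad\mu(d):=\bb E|dg_1|_\circ .
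\]
The function $\mu$ is increasing, $\mu'\geq e^{-\pi^2/2}$ on $(0,1]$, and $\mu(1)>0.49$.
\end{lemma}
The decoder averages the periodic distances between the $M$ quantized components of $\bs x$ and $\bs y$, caps the result at $\mu(1)$, and applies $\mu^{-1}$.

\section{Main Results}\label{sec:main}

\subsection{The Number of Bits}

Define
\[
\cl W(\cl K,\epsilon)=\sum_{j=0}^Jw_j^2,\qquad\cl W^+(\cl K,\epsilon)=\Big(w_0^{2/3}+\sum_{l\geq0:\ 2^l\leq J}\big(2^lw_{2^l}^2\big)^{1/3}\Big)^3 .
\]
Since $(w_j)$ is non-increasing, $\cl W\simeq w_0^2+\sum_l2^lw_{2^l}^2$. H\"older's inequality and the bound $w_j\leq w_0$ then give
\begin{equation}\label{eq:compare}
w_0^2\ \leq\ \cl W\ \lesssim\ \cl W^+\ \lesssim\ \min\big\{(\log J)^2\,\cl W,\ J\,w_0^2\big\}.
\end{equation}

\begin{proposition}[Bit cost of a universal embedding]\label{prop:bits}
For every $\cl K$ and every $\epsilon\leq\epsilon_0$:
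\begin{itemize}
\item[(i)] $B(\cl K,\epsilon)\lesssim\epsilon^{-2}\cl W^+(\cl K,\epsilon)$, and a staircase mapping attains this bound.
\item[(ii)] If $N\geq C\epsilon^{-2}w_0^2$, then $B(\cl K,\epsilon)\gtrsim\epsilon^{-2}\cl W(\cl K,\epsilon)$. This remains true if accuracy is required only on the affine copies contained in $\bb B^N$, and if the decoder is given $\bs y$ itself instead of $\bs A(\bs y)$.
\end{itemize}
\end{proposition}
Some condition on $N$ is needed in (ii), since $O(N\log(1/\epsilon))$ bits always describe a point of $\bb B^N$ to precision $\epsilon$. Ours says that Gordon's map reduces the dimension. Under it,
\[
\epsilon^{-2}\,\cl W(\cl K,\epsilon)\ \lesssim\ B(\cl K,\epsilon)\ \lesssim\ (\log\log1/\epsilon)^2\ \epsilon^{-2}\,\cl W(\cl K,\epsilon).
\]
For the usual signal classes the two bounds of Prop.~\ref{prop:bits} match.

\begin{corollary}\label{cor:ex}
Assume $N\geq C\epsilon^{-2}w_0^2$. After rescaling to unit diameter, the following sets have these costs.
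\begin{center}
\begin{tabular}{|l|l|}\hline
Set & Order of $B(\cl K,\epsilon)$\\\hline
$s$-sparse vectors in $\bb B^N$ & $\epsilon^{-2}s\log(2N/s)$\\
$n\times n$ matrices of rank at most $s$ in the Frobenius ball & $\epsilon^{-2}sn$\\
compressible vectors $\{\|\bs u\|_1\leq\sqrt s,\ \|\bs u\|\leq1\}$ & $\epsilon^{-2}s\log(2N/s)\log(1/\epsilon)$\\\hline
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
The values $w_0^2\simeq s\log(2N/s)$ and $w_0^2\simeq sn$ are standard. In the first two cases $w_j\lesssim2^{-j}w_0$, so $\cl W^+\lesssim w_0^2$. In the third, $\cl K_r$ contains all $\lfloor s/r^2\rfloor$-sparse vectors of norm $r$. Since $N/s\geq\epsilon^{-2}$, this gives $w(\cl K_r)^2\gtrsim s\log(2Nr^2/s)\gtrsim w_0^2$ for $\sqrt\epsilon\leq r\leq1$. Hence $\cl W\gtrsim Jw_0^2$, and \eqref{eq:compare} concludes.
\end{proof}

\subsection{A Converse to Gordon's Theorem}

Without quantization, the finer scales cost nothing and the answer is exact.
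\begin{proposition}[Dimension of a universal embedding]\label{prop:dim}
For every $N$, every $\cl K$ and every $\epsilon\leq\epsilon_0$,
\[
M(\cl K,\epsilon)\ \simeq\ \min\big\{N,\ \epsilon^{-2}\,w(\cl K-\cl K)^2\big\}.
\]
The lower bound uses only affine copies contained in $\bb B^N$.
\end{proposition}
The upper bound is \eqref{eq:gordon} or the identity map. The new part is the lower bound, in which $\bs F$ may be any measurable map and may be designed for $\cl K$.

\subsection{Consistency Width}

\begin{proposition}[Bit cost of a consistency width]\label{prop:cons}
For every $N$, every $\cl K$ and every $\epsilon\leq\epsilon_0$,
\[
B_0(\cl K,\epsilon)\ \simeq\ \cl H(\cl K,\epsilon)+\epsilon^{-2}\,w(\cl K_\epsilon)^2 .
\]
The upper bound is attained by $\bs A(\bs x)=\lfloor2\epsilon^{-1}\bs\Phi\bs x+\bs\xi\rfloor\bmod2$.
\end{proposition}
This encoder is that of Boufounos \cite{Bou12}. The upper bound combines his analysis with the perturbation argument of \cite{PV14,OR15}; the converse is again the new part. With $b$ bits, the consistency width is $O(w_0/\sqrt b)$ for any set. It decays exponentially in $b$ for the structured sets of \cite{Jac17}. For Gaussian matrices, this describes the consistency width of the periodic quantizers proposed for study there.

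\section{Discussions and Perspectives}\label{sec:disc}

\noindent\textbf{Why every scale is charged:} The proof splits the $b$ bits of a message into amounts $m(r)$ of information about the position of $\bs x$ at scale $r$. It shows that $m(r)$ must be of order at least $\epsilon^{-2}\wloc(r)^2$, apart from a summable term. This holds even though all the distances it examines are of order $1$. A logarithm of the range of distances appears in the bounds of \cite{MWY13} for worst-case finite sets. Here the relevant scales are read from the geometry of the given set.

\medskip
\noindent\textbf{On the role of the ramps:} The following is only intuition. A small perturbation can push a few components across hard thresholds, and each crossing has an effect of order $1$. This produces the power $\epsilon^{-3}$ of \cite{DMS22,DS25}. Ramps that occupy a fraction $\tau$ of the line limit the amplification to $\tau^{-1/2}$, and only that fraction of the components needs further digits.

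\medskip
\noindent\textbf{Uncompressed queries:} In nearest-neighbor search, the query is often kept at full precision. Prop.~\ref{prop:bits} shows that this saves at most a factor $O((\log\log1/\epsilon)^2)$ in the size of the stored codes.

\medskip
\noindent\textbf{What remains open:} We have not closed the gap between $\cl W$ and $\cl W^+$. It matters only when many of the terms $2^lw_{2^l}^2$ contribute to $\cl W^+$. The exact answer may depend on how the scales of $\cl K$ are nested, and not only on $(w_j)$. We do not know whether rigid copies and pairs of points are enough for the lower bounds, or whether affine copies are enough in Prop.~\ref{prop:cons}. Finally, we have analyzed the staircase mapping only for Gaussian matrices.

\section{Proof of Proposition~\ref{prop:bits}(ii) and Proposition~\ref{prop:dim}}\label{sec:lower}

We use two known results. The first is Neeman's theorem \cite{Nee14}. Let $\bs X_1,\dots,\bs X_k$ be standard Gaussian vectors in $\bb R^N$, jointly Gaussian, with $\bb E\bs X_i\bs X_j^\top=m_{ij}{\rm Id}$ and all $m_{ij}\geq0$. Among measurable sets $\cl A_i$ of given Gaussian measures, the theorem says that $\bb P[\bs X_i\in\cl A_i\ \forall i]$ is largest for parallel half-spaces. Taking complements and using $\bb P[g_1>t]\leq e^{-t^2/2}$ gives the form we need.

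\begin{lemma}[\cite{Nee14}]\label{lem:neeman}
Let $\bs q_1,\dots,\bs q_k$ be non-zero vectors with $\scp{\bs q_i}{\bs q_j}\geq0$, and let $\bs G$ be a standard Gaussian matrix. If $\bb P[\bs G\bs q_i\in\cl E_i]\geq p$ for every $i$, then
\[
\bb P\big[\bs G\bs q_i\notin\cl E_i\ \forall i\big]\ \leq\ \bb P\big[\scp{\bs g}{\bs q_i}\leq\|\bs q_i\|\sqrt{2\log(1/p)}\ \ \forall i\big].
\]
\end{lemma}

The second is the Gaussian strong data processing inequality. It follows from the decay of relative entropy along the Ornstein--Uhlenbeck semigroup \cite[Sec.~5.2]{BGL14}, applied to the law of $\bs Z$ given $\psi$.

\begin{lemma}\label{lem:sdpi}
Let $\bs U,\bs Z$ be standard Gaussian vectors, jointly Gaussian, with $\bb E\bs U\bs Z^\top=\varrho\,{\rm Id}$. If $\psi$ and $\bs U$ are independent given $\bs Z$, then $I(\psi;\bs U)\leq\varrho^2I(\psi;\bs Z)$.
\end{lemma}

Assume $N\geq C_1\epsilon^{-2}w_0^2$ with $C_1$ large. Let $\Delta(\bs x,\bs y)$ be a random estimate of $\|\bs x-\bs y\|$, determined by the seed $\omega$. Assume that, on each affine copy contained in $\bb B^N$, it is $\epsilon$-accurate for all pairs with probability at least $0.98$. Fix a scale $r\in\{1,4^{-1},4^{-2},\dots\}$ with $r\geq4800\,\epsilon$.

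\paragraph*{\em (i) A cluster and a distant point:}
We choose $\bs x_0,\bs y\in\cl K$ and a finite set $\cl S\subset\cl K\cap(\bs x_0+r\bb B^N)$ containing $\bs x_0$. Let $\bs u$ be the unit vector along $\bs y-\bs x_0$, and let $\bs P$ be the projection on $\bs u^\perp$. For $\bs x\in\cl K$ write
\[
a_x=\scp{\bs y-\bs x}{\bs u},\qquad\bs z_x=\bs P(\bs x-\bs y)=\bs P(\bs x-\bs x_0).
\]
The choice can be made so that
\begin{equation}\label{eq:cluster}
a_x\in[\tfrac14,1]\ \ \text{for }\bs x\in\cl S,\qquad\wloc(r)\lesssim r+\bb E\max_{\bs x\in\cl S}\scp{\bs g}{\bs z_x}.
\end{equation}
Indeed, for $r\leq1/4$, take $\bs x_0$ and $\cl S$ with $w(\cl S-\bs x_0)\geq\wloc(r)/2$, and any $\bs y\in\cl K$ with $\|\bs y-\bs x_0\|\geq1/2$. For $r=1$, cut $\cl K$ by the bisector of a diameter. One of the two halves, translated so that its endpoint $\bs x_0$ of the diameter is the origin, has width at least $w_0/4-1$. Take for $\cl S$ a fine net of this half, and for $\bs y$ the other endpoint. In both cases $w(\cl S-\bs x_0)\leq2\,\bb E\max_{\cl S}\scp{\bs g}{\bs z_x}+2r$, which gives \eqref{eq:cluster}.

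\paragraph*{\em (ii) A random affine copy:}
We work in $\bb R^3\oplus\bb R^N$, with $\bs e_0,\bs e_1,\bs e_2$ an orthonormal basis of the first summand. Let $\lambda>0$ be random, with $\lambda^2$ uniform on $[1,4]$. For $\bs x\in\cl K$ put
\[
\bs h_x=\bs p_x+\bs q_x,\qquad\bs p_x=\lambda\bs e_0+a_x\bs e_1,\qquad\bs q_x=4ra_x\bs e_2+\bs z_x .
\]
The map $\bs x\mapsto\bs h_x$ is affine and $\sqrt{17}$-Lipschitz. Moreover $\bs h_y=\lambda\bs e_0$ and $\|\bs h_x\|^2=\lambda^2+\|\bs h_x-\bs h_y\|^2\leq21$. For $\bs x,\bs x'\in\cl S$, \eqref{eq:cluster} and $\|\bs z_x\|\leq r$ give
\begin{equation}\label{eq:pos}
\scp{\bs q_x}{\bs q_{x'}}\geq0,\qquad s_x:=\|\bs q_x\|\in[r,\sqrt{17}\,r].
\end{equation}
Let $\bs G$ be an $N\times(N+3)$ standard Gaussian matrix, with $\bs G,\lambda,\omega$ independent. Put $\kappa=(20\sqrt N)^{-1}$ and
\[
\bs X_x=\kappa\bs G\bs h_x,\qquad\bs Y=\kappa\bs G\bs h_y,\qquad d_x=\tfrac1{20}\|\bs h_x-\bs h_y\| .
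\]
For $\bs x\in\cl S$ we have $d_x\in[\frac1{80},\frac14]$.

If $C_1$ is large, then with probability at least $0.99$ we have both $\|\bs G\|\leq3\sqrt N$ and, by Gordon's theorem \eqref{eq:gordon}, $\|\bs X_x-\bs Y\|\geq d_x-\epsilon$ for all $\bs x\in\cl S$. On this event $\{\bs X_x:\bs x\in\cl K\}$ is an affine copy in $\bb B^N$. Therefore
\begin{equation}\label{eq:null}
\bb P\big[\Delta(\bs X_x,\bs Y)>d_x-3\epsilon\ \ \forall\bs x\in\cl S\big]\geq0.97 .
\end{equation}
Let $\cl F$ be the $\sigma$-field generated by $\omega,\lambda,\bs G\bs e_0,\bs G\bs e_1$, and put
\[
P_x=\bb P\big[\Delta(\bs X_x,\bs Y)\leq d_x-3\epsilon\,\big|\,\cl F\big].
\]

\begin{lemma}\label{lem:hit}
Let $0<p\leq1/4$. If $\bb P[P_x\geq p]\geq0.8$ for each $\bs x\in\cl S$, then $\wloc(r)\lesssim r\sqrt{\log(1/p)}$.
\end{lemma}
\begin{proof}
Given $\cl F$, the estimator, $\bs Y$ and all $\bs G\bs p_x$ are fixed, while the vectors $\bs G\bs q_x$ keep their joint law. By \eqref{eq:pos}, Lemma~\ref{lem:neeman} applies to the family of those $\bs x$ with $P_x\geq p$. Write $t=\sqrt{34\log(1/p)}$. With $\bs g$ independent of $\cl F$, \eqref{eq:null} gives
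\[
0.97\leq\bb P\big[\scp{\bs g}{\bs q_x}\leq rt\ \text{ for all }\bs x\in\cl S\text{ with }P_x\geq p\big].
\]
Let $\bs x^*$ maximize $\scp{\bs g}{\bs z_x}$ over $\cl S$. It is independent of $\cl F$, so $P_{x^*}\geq p$ with probability at least $0.8$. Also $|\scp{\bs g}{\bs e_2}|\leq2$ with probability at least $0.95$. Hence $\max_{\cl S}\scp{\bs g}{\bs z_x}\leq rt+8r$ with probability at least $0.72$. This maximum is $r$-Lipschitz in $\bs g$, so its mean exceeds its median by at most $Cr$. Now use \eqref{eq:cluster}.
\end{proof}

\paragraph*{\em (iii) A closer point that is hard to distinguish:}
Put $\theta=2400\,\epsilon/r\leq1/2$. For $\bs x\in\cl S$ define
\[
\bs n_x=\frac{a_x\bs e_0-\lambda\bs e_1}{\|\bs p_x\|},\qquad\bs h'_x=\bs p_x+\theta s_x\bs n_x+\sqrt{1-\theta^2}\,\bs q_x,\qquad\bs X'_x=\kappa\bs G\bs h'_x .
\]
The vectors $\bs p_x,\bs n_x,\bs q_x$ are orthogonal, so $\|\bs h_x'\|=\|\bs h_x\|$. Moreover $\scp{\bs n_x}{\bs h_y}=(\lambda^{-2}+a_x^{-2})^{-1/2}\geq1/\sqrt{17}$. Thus
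\[
\|\bs h'_x-\bs h_y\|^2\leq\|\bs h_x-\bs h_y\|^2-2\theta r/\sqrt{17},\qquad\text{and so}\qquad\tfrac1{20}\|\bs h'_x-\bs h_y\|\leq d_x-\tfrac{\theta r}{340}\leq d_x-7\epsilon .
\]
With probability at least $0.99$, the points $\bs X_x',\bs Y$ lie in $\bb B^N$ and are at distance at most $d_x-6\epsilon$. They then belong to an affine copy in $\bb B^N$. Hence, for each $\bs x\in\cl S$,
\begin{equation}\label{eq:alt}
\bb P\big[\Delta(\bs X'_x,\bs Y)\leq d_x-5\epsilon\big]\geq0.97 .
\end{equation}

Fix $\bs x\in\cl S$, and put $\bs V=\bs G\bs p_x$ and $\bs U=\bs G\bs n_x$. Then $\cl F$ is generated by $\omega,\lambda,\bs V,\bs U$, and $\bs U$ is standard Gaussian and independent of $(\omega,\lambda,\bs V)$. After enlarging the probability space, we can write
\[
\bs G\bs h'_x=\bs V+\tfrac{s_x}{\sqrt2}(\bs Z_1+\bs Z_2),\qquad\bs Z_1=\sqrt2\,\theta\,\bs U+\sqrt{1-2\theta^2}\,\bs Z',
\]
where $\bs Z',\bs Z_2$ are standard Gaussian, independent of each other and of $\cl F$.

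Consider a message $\Psi(\bs x)$ computed from a point $\bs x$, the seed, and possibly some private noise. Write $\psi=\Psi(\bs X_x)$ and $\psi'=\Psi(\bs X'_x)$.

\begin{lemma}\label{lem:info}
Let $\cl I\geq2\theta^2I(\psi';\bs Z_1\,|\,\omega,\lambda,\bs V)$. Let $\cl B$ be an $\cl F$-measurable set of messages with $\bb P[\psi'\in\cl B]\geq0.95$. Then
\[
\bb P\big[\,\bb P[\psi\in\cl B\,|\,\cl F]\geq\tfrac14e^{-20\cl I}\,\big]\geq0.8\qquad\text{and}\qquad\bb P[\psi\in\cl B]\geq0.95-\sqrt{\cl I/2}.
\]
\end{lemma}
\begin{proof}
The law of $\bs G\bs h_x$ given $\cl F$ is $\cl N(\bs V,s_x^2{\rm Id})$. This is also the law of $\bs G\bs h'_x$ given $(\omega,\lambda,\bs V)$. Let ${\rm KL}$ be the relative entropy of the law of $\psi'$ given $\cl F$ with respect to the law of $\psi$ given $\cl F$. It follows, with Lemma~\ref{lem:sdpi}, that
\[
\bb E\,{\rm KL}=I(\psi';\bs U\,|\,\omega,\lambda,\bs V)\leq\cl I .
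\]
Pinsker's inequality gives the second claim. By Markov's inequality, with probability at least $0.8$ we have both ${\rm KL}\leq10\,\cl I$ and $\bb P[\psi'\in\cl B|\cl F]\geq1/2$. The first claim then follows from the data processing bound
\[
{\rm KL}\geq\bb P[\psi'\in\cl B|\cl F]\,\log\big(1/\bb P[\psi\in\cl B|\cl F]\big)-\log2 .\qedhere
\]
\end{proof}

\paragraph*{\em (iv) Proof of Prop.~\ref{prop:bits}(ii):}
Take $\Delta(\bs x,\bs y)=D(\bs A(\bs x),\bs y)$ and $\Psi=\bs A$. For $0<s\leq\sqrt v$, define the conditional Shannon entropy
\[
E(v,s)=H\big(\bs A(\kappa(\bs W+s\bs Z))\,\big|\,\omega,\bs W\big),
\]
where $\bs W\sim\cl N(0,(v-s^2){\rm Id})$ and $\bs Z\sim\cl N(0,{\rm Id})$ are independent. For $s>\sqrt v$ put $E(v,s)=E(v,\sqrt v)$. This function does not depend on $r$ and takes values in $[0,b\log2]$. It is non-decreasing in $s$, since decreasing $s$ amounts to revealing part of $\bs Z$.

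Given $\lambda$, the mutual information in Lemma~\ref{lem:info} equals $E(v,s_x)-E(v,s_x/\sqrt2)$, with $v=\|\bs h_x\|^2$. This $v$ is uniform on an interval of length $3$ inside $[1,21]$. By \eqref{eq:pos}, for every $\bs x\in\cl S$ we may therefore take
\[
\cl I=2\theta^2m(r),\qquad m(r):=\tfrac13\int_1^{21}\big[E(v,\sqrt{17}\,r)-E(v,r/\sqrt2)\big]\,{\rm d}v .
\]
The intervals $[4^{-j}/\sqrt2,\ \sqrt{17}\cdot4^{-j}]$ cover each point at most twice. Hence
\begin{equation}\label{eq:budget}
\textstyle\sum_{j\geq0}m(4^{-j})\leq\frac{20}3\cdot2b\log2\leq10\,b .
\end{equation}

Apply Lemma~\ref{lem:info} to $\cl B=\{\bs a:D(\bs a,\bs Y)\leq d_x-3\epsilon\}$, as \eqref{eq:alt} allows. Its first claim and Lemma~\ref{lem:hit} give
\[
\wloc(r)^2\lesssim r^2(1+\cl I)\lesssim r^2+\epsilon^2m(r).
\]
Its second claim and \eqref{eq:null} give $\cl I\gtrsim1$. For $r=1$ this implies $\epsilon^2b\gtrsim1$. Summing over the scales with \eqref{eq:budget}, we obtain
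\[
\textstyle\sum_{j\geq0:\ 4^{-j}\geq4800\epsilon}\wloc(4^{-j})^2\lesssim1+\epsilon^2b\lesssim\epsilon^2b .
\]
Since $\wloc$ is non-decreasing, the left side is at least $c\sum_{j=0}^J\wloc(2^{-j})^2$. Lemma~\ref{lem:local}(c) finishes the proof.\qed

\paragraph*{\em (v) Proof of Prop.~\ref{prop:dim}:}
Let $\bs F:\bb R^N\to\bb R^M$ be universal. Assume first that $N\geq C_1\epsilon^{-2}w_0^2$ and $\epsilon\leq1/4800$.

Let $\bar{\bs F}$ be the projection of $\bs F-\bs F(\bs0)$ on $3\bb B^M$, and put $\Delta(\bs x,\bs y)=\|\bar{\bs F}(\bs x)-\bar{\bs F}(\bs y)\|$. If $\bs F$ is accurate on a copy $\cl K'\subset\bb B^N$ and on one pair $\{\bs0,\bs x\}$ with $\bs x\in\cl K'$, then the projection has no effect on $\cl K'$. So $\Delta$ is accurate with probability at least $0.98$, as required.

Take $r=1$. Put $t=\epsilon^2M$ and $\delta^2=\delta_0^2\min(t,1)$, with $\delta_0\leq1/2$ to be fixed. Use the noisy message
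\[
\Psi(\bs x)=\bar{\bs F}(\bs x)+\delta\bs n/\sqrt M,\qquad\bs n\sim\cl N(0,{\rm Id}_M).
\]
The capacity of the Gaussian channel \cite[Ch.~9]{CT06} bounds the mutual information in Lemma~\ref{lem:info} by $\frac M2\log(1+9/\delta^2)$. We may thus take
\begin{equation}\label{eq:cap}
\cl I=2400^2\,t\log(1+9/\delta^2)\ \lesssim\ \max(t,1)\log(1/\delta_0).
\end{equation}
For a fixed $\bs a$ with $\|\bs a\|\leq6$, the Gaussian and $\chi^2$ tail bounds give
\[
\bb P\Big[\big|\|\bs a+\delta\bs n/\sqrt M\|^2-\delta^2-\|\bs a\|^2\big|>\tfrac\epsilon{80}\Big]\leq\beta:=4e^{-ct/\delta^2}=4e^{-c\max(t,1)/\delta_0^2}.
\]
By \eqref{eq:cap}, we can fix an absolute $\delta_0$ for which $\beta\leq\min\{0.01,\frac18e^{-20\cl I}\}$. Let
\[
\cl B=\{\bs a:\|\bs a-\bar{\bs F}(\bs Y)\|^2-\delta^2\leq(d_x-4\epsilon)^2\}.
\]
The squares of $d_x-5\epsilon$, $d_x-4\epsilon$ and $d_x-3\epsilon$ differ by more than $\epsilon/80$. Hence \eqref{eq:alt} gives $\bb P[\psi'\in\cl B]\geq0.96$, and we also have $\bb P[\psi\in\cl B|\cl F]\leq P_x+\beta$.

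The first claim of Lemma~\ref{lem:info} now gives $P_x\geq\frac18e^{-20\cl I}$ with probability at least $0.8$. By Lemma~\ref{lem:hit},
\[
w_0^2\leq4\wloc(1)^2\lesssim1+\cl I\lesssim\max(t,1).
\]
The second claim and \eqref{eq:null} give $\cl I\gtrsim1$. Since $\cl I\to0$ as $t\to0$, this forces $t\gtrsim1$. Thus $M\gtrsim\epsilon^{-2}w_0^2$.

Suppose now that $N<C_1\epsilon^{-2}w_0^2$, and put $\epsilon'=w_0\sqrt{C_1/N}>\epsilon$. If $\epsilon'\leq1/4800$, the bound just proved, applied with $\epsilon'$, gives $M\gtrsim N$. Otherwise $w_0\geq4\eta\sqrt N$ for an absolute $\eta\in(0,1)$. Since $w_0\leq2\eta\sqrt N+C\cl H(\cl K,\eta)^{1/2}$, the set $\cl K$ contains $e^{cN}$ points that are $\eta$-separated. If $\epsilon_0\leq\eta/2$, some realization of $\bs F$ maps them to an $\eta/2$-separated set of diameter at most $2$. Comparing volumes gives $M\gtrsim N$.\qed

\section{Proof of Proposition~\ref{prop:bits}(i)}\label{sec:upper}

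It suffices to reach distortion $C\epsilon$, because $\cl W^+(\cl K,\epsilon/C)\lesssim\cl W^+(\cl K,\epsilon)$.

\paragraph*{\em (i) Choice of the parameters:}
Put $\Omega_0=w_0$, and $\Omega_l=\max\{w_{2^{l-1}},2^{-l}w_0\}$ for $1\leq l\leq L$. This sequence is non-increasing, and
\[
\textstyle\Lambda:=\sum_{l=0}^L(2^l\Omega_l^2)^{1/3}\quad\text{satisfies}\quad\Lambda^3\lesssim\cl W^+(\cl K,\epsilon).
\]
With $C_0$ a large constant, choose in \eqref{eq:map}
\[
M=\big\lceil C_0\,\epsilon^{-2}\Lambda^2\Omega_0^{2/3}\big\rceil,\qquad\tau_l=(2^{-l}\Omega_l/\Omega_0)^{2/3}\ \geq\ 4^{-l}.
\]
Write $k_l=\tau_lM\geq1$ and $r_l=\Omega_l/\sqrt{k_l}$. Substituting,
\begin{equation}\label{eq:param}
\textstyle\sum_{l=0}^Lr_l\leq\epsilon/\sqrt{C_0},\qquad\sum_{l=0}^L2^lk_l\leq2C_0\,\epsilon^{-2}\Lambda^3 .
\end{equation}

\paragraph*{\em (ii) One level of the staircase:}
Fix a copy $\cl K'$. Let $u_i(\bs x)=(\bs\Phi\bs x+\bs\xi)_i$, and let $\zeta_1,\dots,\zeta_M$ be independent random signs. The following lemma is proved in App.~\ref{app:level}.
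\begin{lemma}\label{lem:level}
For $1\leq l\leq L$,
\[
\bb E\sup_{\bs x\in\cl K'}\Big|\frac1M\sum_{i=1}^M\zeta_i\,(\phi_l-\phi_{l-1})(u_i(\bs x))\Big|\lesssim r_l,\qquad\bb E\sup_{\bs x\in\cl K'}\big|\{i:u_i(\bs x)\in U_l\}\big|\lesssim k_l .
\]
\end{lemma}

\paragraph*{\em (iii) Length and distortion:}
By \eqref{eq:length}, \eqref{eq:param} and Lemma~\ref{lem:level}, the longest message over $\cl K'$ has expected length $O(\epsilon^{-2}\Lambda^3)$. For a suitable $b\lesssim\epsilon^{-2}\Lambda^3$, with probability at least $0.995$ no message is truncated.

Let $\cl D(\bs x,\bs y)=\frac1M\sum_i|\phi_L(u_i(\bs x))-\phi_L(u_i(\bs y))|_\circ$. By Lemma~\ref{lem:dither}, its mean is $\mu(\|\bs x-\bs y\|)$. The function $|\cdot|_\circ$ is $1$-Lipschitz and vanishes at $0$. Symmetrization and the contraction principle \cite[Thm.~4.12]{LT91} therefore give
\[
\bb E\sup_{\bs x,\bs y\in\cl K'}\big|\cl D(\bs x,\bs y)-\mu(\|\bs x-\bs y\|)\big|\leq4\,\bb E\sup_{\bs x,\bs y\in\cl K'}\Big|\frac1M\sum_i\zeta_i\big(\phi_L(u_i(\bs x))-\phi_L(u_i(\bs y))\big)\Big| .
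\]
Write $\phi_L=\phi_0+\sum_{l\geq1}(\phi_l-\phi_{l-1})$. The linear term contributes $w(\cl K'-\cl K')/\sqrt M\leq r_0$, and Lemma~\ref{lem:level} bounds the others. By \eqref{eq:param} the total is $O(\epsilon)$.

The average computed by the decoder differs from $\cl D$ by at most $2^{-J}\leq2\epsilon$. Moreover, $\mu^{-1}$ is Lipschitz on $[0,\mu(1)]$. By Markov's inequality, the distortion on $\cl K'$ is $O(\epsilon)$ with probability at least $0.99$.\qed

\section{Proof of Proposition~\ref{prop:cons}}\label{sec:cons}

\paragraph*{\em (i) Lower bound:}
If $\bs A$ succeeds on $\cl K$, then one point from each of its fibers forms an $\epsilon$-net. Hence $b\log2\geq\cl H(\cl K,\epsilon)\geq\log2$. By Lemma~\ref{lem:local}(b), it remains to prove $\wloc(r)\lesssim r\sqrt b$ for $r=16\epsilon$. Since $\wloc(r)\leq r\sqrt N$, we may assume that $N$ is larger than any given constant.

Choose $\bs x_0\in\cl K$ and a finite set $\cl S\subset\cl K\cap(\bs x_0+r\bb B^N)$ containing $\bs x_0$, with $w(\cl S-\bs x_0)\geq\wloc(r)/2$. Choose $\bs y\in\cl K$ with $\|\bs y-\bs x_0\|\geq1/2$. For $\bs x\in\cl S$ put $\bs z_x=\bs x-\bs x_0$ and, in $\bb R^2\oplus\bb R^N$,
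\[
\bs h_x=\bs z_x+\sqrt{4r^2-\|\bs z_x\|^2}\ \bs e_1,\qquad\bs h_y=2r\bs e_2 .
\]
All these vectors have norm $2r$ and non-negative inner products. The map $\bs x\mapsto\bs h_x$ is $2/\sqrt3$-Lipschitz on $\cl S$. With $\bs G$ standard Gaussian, let $\bs X_x=\bs G\bs h_x/(4\sqrt N)$ and $\bs Y=\bs G\bs h_y/(4\sqrt N)$.

If $\|\bs G\|\leq3\sqrt N$ and $\epsilon_0$ is small, the map that sends $\bs x$ to $\bs X_x$ and $\bs y$ to $\bs Y$ is $1$-Lipschitz. By Kirszbraun's theorem it extends to $\cl K$, so these points lie in a copy. Next let $\bs v=\bs G\bs e_2/\|\bs G\bs e_2\|$, and let $\bs G'$ be the block of $\bs G$ that acts on $\bb R^N$. The vector $\bs G'^\top\bs v$ is standard Gaussian in $\bb R^N$. For large $N$, with probability at least $0.99$, we have for all $\bs x\in\cl S$
\[
4\sqrt N\,\|\bs Y-\bs X_x\|\geq2r\|\bs G\bs e_2\|-r\|\bs G'^\top\bs v\|-2r|\scp{\bs v}{\bs G\bs e_1}|\geq r\sqrt N/2,
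\]
so that $\|\bs Y-\bs X_x\|\geq2\epsilon$. Therefore, with probability at least $0.97$, no $\bs X_x$ lies in the fiber of $\bs A$ that contains $\bs Y$.

Each $\bs X_x$ has the same law as $\bs Y$, and the family $(\bs X_x)$ is independent of $\bs Y$. With probability at least $0.9$, the fiber of $\bs Y$ has measure at least $p=2^{-b}/10$ under this law. Lemma~\ref{lem:neeman}, applied given $\omega$ and $\bs Y$, yields
\[
\bb P\big[\textstyle\max_{\cl S}\scp{\bs g}{\bs h_x}\leq2r\sqrt{2\log(1/p)}\big]\geq0.87 .
\]
Since $\scp{\bs g}{\bs h_x}\geq\scp{\bs g}{\bs z_x}-2r|\scp{\bs g}{\bs e_1}|$, concentration gives $\bb E\max_{\cl S}\scp{\bs g}{\bs z_x}\lesssim r\sqrt b$, as required.

\paragraph*{\em (ii) Upper bound:}
Let $\delta=\epsilon/2$, and let $\eta=2^{-j}\epsilon$ for a large constant $j$. Take $M=b\geq C(\cl H(\cl K,\epsilon)+\epsilon^{-2}w(\cl K_\epsilon)^2)$, with $C$ large in terms of $j$. By Lemma~\ref{lem:local}(a), $\cl H(\cl K,\eta)$ is an arbitrarily small multiple of $M$.

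For a copy $T(\cl K)$, let $\cl G$ be the image under $T$ of a minimal $\eta$-net of $\cl K$. Let $\cl R$ be the corresponding set of differences in Lemma~\ref{lem:local}(d). With probability at least $0.99$ the following three statements hold.
\begin{itemize}
\item Any two points of $\cl G$ at distance at least $\delta$ have codes that differ in at least $M/4$ positions. This follows from Lemma~\ref{lem:dither} with $\phi=\lfloor\cdot\rfloor$, Hoeffding's inequality and a union bound.
\item For each $\bs t\in\cl G$, at most $M/25$ components of $\bs\Phi\bs t/\delta+\bs\xi$ are within $1/100$ of $\bb Z$. Each component has this property with probability $1/50$, and we use the same two tools.
\item $\sup_{\bs z\in\cl R}\|\bs\Phi\bs z\|\leq\delta\sqrt M/500$. Indeed, by Chevet's inequality the mean of this supremum is $O(w(\cl R)+\eta\sqrt M)$, and Lemma~\ref{lem:local}(d) bounds $w(\cl R)$.
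\end{itemize}
By the last statement, at most $M/25$ components of $\bs\Phi\bs z/\delta$ reach $1/100$ in absolute value. The code of any point of the copy thus differs from that of its net point in at most $2M/25$ positions. Two points at distance more than $\epsilon$ have net points at distance at least $\delta$. Their codes differ in at least $M/4-4M/25>0$ positions.\qed

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

(a) Cover $\cl K$ by $e^{\cl H(\cl K,r)}$ balls of radius $r$ centered in $\cl K$. In each ball take a maximal $r/2$-separated subset of $\cl K$. By Sudakov's inequality, the logarithm of its size is at most $Cr^{-2}\wloc(r)^2$. This proves the first bound. The second follows by iteration from $\cl H(\cl K,1)=0$.

For (b) and (d) we use the following consequence of Gaussian concentration: if $\cl A_1,\dots,\cl A_n\subset r\bb B^N$, then $w(\bigcup_i\cl A_i)\leq\max_iw(\cl A_i)+r\sqrt{2\log n}$.

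(b) Each element of $\cl K_r$ is a difference of two elements of $(\cl K-\bs x_0)\cap2r\bb B^N$, for some $\bs x_0$ in a minimal $r$-net. Apply the bound above to these sets.

(c) By (a) and (b), $w_j^2\lesssim\wloc(2^{1-j})^2+\sum_{i<j}4^{i-j}\wloc(2^{-i})^2$. Sum over $j$, and use $\wloc(2)=\wloc(1)$.

(d) For each net point $\bs x_0$, the set $\{T(\bs x)-T(\bs x_0):\bs x\in\cl K,\ \|\bs x-\bs x_0\|\leq r\}$ contains $\bs0$. By the Sudakov--Fernique inequality, its width is at most $2\wloc(r)$. Take the union over the net.\qed

\section{Proof of Lemma~\ref{lem:dither}}\label{app:dither}

Let $a,a'\in\bb R$ with $n\leq a-a'\leq n+1$, $n\in\bb Z$. By monotonicity, $\phi(a+\xi)-\phi(a'+\xi)$ lies in $[n,n+1]$. Its mean is $a-a'$, because $\phi(t)-t$ is $1$-periodic. Since $|\cdot|_\circ$ is affine on $[n,n+1]$,
\[
\bb E|\phi(a+\xi)-\phi(a'+\xi)|_\circ=|a-a'|_\circ .
\]
Averaging over $\bs g$ proves the identity. The Fourier series of $|\cdot|_\circ$ gives, with sums over odd $k\geq1$,
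\[
\textstyle\mu(d)=\frac12-\frac4{\pi^2}\sum_kk^{-2}e^{-\pi^2k^2d^2/2},\qquad\mu'(d)=4d\sum_ke^{-\pi^2k^2d^2/2}.
\]
For $0<d\leq1$, at least $1/(3d)$ odd integers satisfy $kd\leq1$, so $\mu'(d)\geq e^{-\pi^2/2}$. Finally, $\mu(1)\geq\frac12(1-e^{-\pi^2/2})>0.49$.\qed

\section{Proof of Lemma~\ref{lem:level}}\label{app:level}

Drop the index $l$ from $\rho,\tau,k,\Omega,r$. From $\tau\geq4^{-l}$, $\rho=2^{-2^l}\geq\sqrt\epsilon$ and \eqref{eq:param} we get
\begin{equation}\label{eq:slack}
r\leq\rho^2/\sqrt{C_0},\qquad r\lesssim\tau^2\rho,\qquad r^2\lesssim\tau^3\rho^2 .
\end{equation}
Use the second bound of Lemma~\ref{lem:local}(a) with $j=2^l$, and split its sum at $i=2^{l-1}$. This gives
\begin{equation}\label{eq:omega}
\rho+\rho\,\cl H(\cl K,\rho)^{1/2}+w(\cl K_\rho)\lesssim\Omega .
\end{equation}

\paragraph*{\em (i) Approximating sets:}
The majorizing measure theorem \cite[Ch.~2]{Tal14} says that a bounded set $\cl A$ has subsets $\cl T_n$, $n\geq0$, with $|\cl T_0|=1$, $|\cl T_n|\leq2^{2^n}$ and
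\[
\textstyle\sup_{\bs x\in\cl A}\sum_n2^{n/2}\dist(\bs x,\cl T_n)\lesssim w(\cl A-\cl A).
\]
Apply it to $\cl K\cap(\bs x_0+\rho\bb B^N)$, for each $\bs x_0$ in a minimal $\rho$-net of $\cl K$. Let $n_0\geq0$ be the least integer such that $2^{2^{n_0}}$ is at least the size of this net. For $n\leq n_0$ take a single point, and for $n>n_0$ take the union over $\bs x_0$ of the sets of index $n-1$. Map these sets into $\cl K'$ by the $1$-Lipschitz map that defines the copy. By \eqref{eq:omega}, we obtain sets $\cl T_n\subset\cl K'$ with $|\cl T_0|=1$, $|\cl T_n|\leq2^{2^n}$ and
\begin{equation}\label{eq:chain}
\textstyle\sup_{\bs x\in\cl K'}\sum_n2^{n/2}\min\{\dist(\bs x,\cl T_n),\rho\}\lesssim\Omega .
\end{equation}
Let $\pi_n$ be a nearest-point map onto $\cl T_n$, and let $n_1$ be the largest integer with $2^{n_1}\leq k$. For $n\geq n_1$, the minimum in \eqref{eq:chain} is $O(r)$. By \eqref{eq:slack} it is less than $\rho$ if $C_0$ is large, so it equals the distance. Chaining along the levels $n\geq n_1$ then shows that $\cl R=\{\bs x-\pi_{n_1}\bs x:\bs x\in\cl K'\}$ satisfies
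\begin{equation}\label{eq:resid}
\|\cl R\|\lesssim r,\qquad w(\cl R)\lesssim\Omega=r\sqrt k .
\end{equation}

\paragraph*{\em (ii) The levels $n\leq n_1$:}
Let $Z_x=\frac1M\sum_i\zeta_i(\phi_l-\phi_{l-1})(u_i(\bs x))$. For $l'\in\{l-1,l\}$, $p\geq1$ and real $a,a'$, Jensen's inequality and the periodicity of $\phi_{l'}'$ give
\[
\bb E|\phi_{l'}(a+\xi)-\phi_{l'}(a'+\xi)|^p\leq|a-a'|^p\ \bb E\,\phi'_{l'}(\xi)^p\leq|a-a'|^p\,\tau^{1-p}.
\]
Put $d=\min\{\|\bs x-\bs x'\|,\rho\}$. Using also \eqref{eq:stair}, each summand of $M(Z_x-Z_{x'})$ has $p$-th absolute moment at most $\tau^{1-p}(C\sqrt p\,d)^p$. Bernstein's inequality yields
\[
\bb P\big[|Z_x-Z_{x'}|>Cd\,(\sqrt{t/k}+t/k)\big]\leq2e^{-t}.
\]
For $1\leq n\leq n_1$, apply this with $t=s2^{n+1}$, $s\geq2$, to the at most $2^{2^{n+1}}$ pairs $(\pi_n\bs x,\pi_{n-1}\bs x)$. Since $2^n\leq k$, the threshold is $O(sd\,2^{n/2}/\sqrt k)$. By \eqref{eq:chain} and a union bound,
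\[
\sup_{\bs x}|Z_{\pi_{n_1}x}-Z_{\pi_0x}|\lesssim s\,r
\]
except with probability $Ce^{-s}$. Also $\bb E|Z_{\pi_0x}|\leq\rho/\sqrt M\lesssim r$. Hence $\bb E\sup_{\bs x}|Z_{\pi_{n_1}x}|\lesssim r$.

\paragraph*{\em (iii) The residual:}
Fix $l'\in\{l-1,l\}$. Let $a=\tau_{l'}\rho_{l'}$ be the length of the intervals of $U_{l'}$, and put $k'=\tau_{l'}M\geq k$. For $\bs t\in\cl T_{n_1}$ let
\[
I_t=\{i:\dist(u_i(\bs t),U_{l'})\leq a\}.
\]
Because of the dither, each $I_t$ is independent of $\bs\Phi$, and it contains each index independently with probability at most $3\tau_{l'}$.

For $s\geq1$, Chernoff's bound gives $|I_t|\lesssim sk'$ except with probability $e^{-2sk'}$. Given $I_t$, Chevet's inequality, Gaussian concentration and \eqref{eq:resid} give
\[
\sup_{\bs z\in\cl R}\|(\bs\Phi\bs z)_{I_t}\|\lesssim r\big(\sqrt k+\sqrt{|I_t|}+\sqrt{sk'}\big)
\]
except with the same probability. Take a union bound over the at most $2^k$ points $\bs t$, and integrate in $s$. Treating the full index set in the same way, we obtain
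\begin{equation}\label{eq:three}
\bb E\max_{\bs t}|I_t|\lesssim k',\qquad\bb E\max_{\bs t}\sup_{\bs z\in\cl R}\|(\bs\Phi\bs z)_{I_t}\|^2\lesssim r^2k',\qquad\bb E\sup_{\bs z\in\cl R}\|\bs\Phi\bs z\|^2\lesssim r^2M .
\end{equation}

Write $\bs x=\bs t+\bs z$ with $\bs t=\pi_{n_1}\bs x$. If $i\notin I_t$ and $|(\bs\Phi\bs z)_i|\leq a$, the segment from $u_i(\bs t)$ to $u_i(\bs x)$ misses $U_{l'}$, so $\phi_{l'}$ is constant on it. For any other $i$, the change of $\phi_{l'}$ is at most $|(\bs\Phi\bs z)_i|/\tau_{l'}$. Therefore
\[
\frac1M\sum_i\big|\phi_{l'}(u_i(\bs x))-\phi_{l'}(u_i(\bs t))\big|\leq\frac1{k'}\Big(|I_t|^{1/2}\,\|(\bs\Phi\bs z)_{I_t}\|+\frac{\|\bs\Phi\bs z\|^2}a\Big).
\]
By \eqref{eq:three} and the Cauchy--Schwarz inequality, the expected supremum of the right side is $O(r+r^2/(\tau_{l'}a))$. This is $O(r)$ by \eqref{eq:slack}, since $\tau_{l'}a\geq\tau^2\rho$. Adding the bounds for the two values of $l'$ to that of step (ii) proves the first claim.

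For the second claim take $l'=l$. The number of $i$ with $u_i(\bs x)\in U_l$ is at most $|I_t|+\|\bs\Phi\bs z\|^2/a^2$. By \eqref{eq:three}, its expected supremum is $O\big(k+kr^2/(\tau^3\rho^2)\big)$, which is $O(k)$ by \eqref{eq:slack}.\qed

\end{document}
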